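\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\bar F}

\begin{document}

\title[The L\'evy-Lorentz gas with non-integrable gaps]{Scaling limit, tails and moments of the generalized L\'evy-Lorentz gas with non-integrable gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle moves at unit speed between targets on the real line, in the order prescribed by a centered random walk. The gaps between targets are i.i.d., with a regularly varying tail of index $-\alpha\in(-1,0)$, and the walk is in the domain of attraction of a $\beta$-stable law, $1<\beta\le2$. With no further moment assumption, we find the limit of the annealed finite-dimensional distributions, and the limit in distribution of the quenched ones. The scaling exponent is $1/(1+\alpha(\beta-1))$. In the limit, a time-changed stable process selects a macroscopic gap and the particle is uniformly distributed inside it. This extends a theorem of Bianchi, Lenci and P\`ene and corrects the limit stated there. We also obtain exact asymptotics for the large deviations and for the annealed absolute moments of every positive order, proving a prediction of Burioni, Caniparoli and Vezzani.
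\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a particle traveling among randomly placed points of $\R$, called \emph{targets}. The \emph{gaps} between neighboring targets have i.i.d.\ lengths, with tail index $\alpha$. An independent random walk $S$ on $\Z$, the \emph{underlying random walk}, lists the labels of the targets to be visited, and the particle flies from each one to the next at speed one. We write $X(t)$ for its position at time $t$. When $S$ is simple and symmetric, this is the \emph{L\'evy-Lorentz gas} of Barkai, Fleurov and Klafter \cite{bfk}.

For gaps of finite mean, a quenched central limit theorem was proved in \cite{bcll}, and Zamparo \cite{z} determined the large deviations and the moments when $S$ is simple and symmetric. We are concerned with the case $0<\alpha<1$, where less is known. Bianchi, Lenci and P\`ene \cite{blp} considered gaps in the normal domain of attraction of a stable law and jumps with a finite moment of order larger than $2/\alpha$. They showed that $X(t)$ lives on the scale $t^{1/(1+\alpha)}$, and stated an annealed limit theorem. For heavy-tailed jumps, limit theorems were obtained in \cite{sbblm} for the sequence of visited targets, but not for $X$. The survey \cite{l} singles out the absence of quenched results for $\alpha<1$ as the main shortcoming of the theory. As for the moments, Burioni, Caniparoli and Vezzani \cite{bcv} predicted that, for the L\'evy-Lorentz gas with $\alpha<1$,
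\begin{equation}\label{bcv}
\E|X(t)|^p\sim \text{const}\cdot
\begin{cases} t^{p/(1+\alpha)}, & p<\alpha;\\ t^{p-\alpha^2/(1+\alpha)}, & p>\alpha.\end{cases}
\end{equation}
To our knowledge this has not been proved.

We treat all gap distributions with a regularly varying tail, for $0<\alpha<1$, and all centered walks attracted to a stable law of index $\beta\in(1,2]$. Theorem \ref{thm1} gives the scaling limit of $X$, both annealed and, in distribution, quenched. Theorem \ref{thm2} describes the tail of $X(t)$ at all larger scales, up to the ballistic one. Theorem \ref{thm3} gives the moments, including the critical order $p=\alpha$, and contains \eqref{bcv}. Walks with a drift or with $\beta\le1$ are not considered.

Theorem \ref{thm1} is new even for the simple random walk, because the limit stated in \cite[Thm.~2.1]{blp} is not correct. At a given large time the particle is in the interior of a gap of macroscopic length, and the process of \cite{blp} records only the outer endpoint of that gap; see Proposition \ref{prop-atom} and the discussion after it. Locating the particle within the gap is a problem of local type, since one traversal lasts a vanishing fraction of the total time. We solve it by means of the invariant measure of the dynamics and the Choquet--Deny theorem, with no smoothness or non-lattice condition on the gaps.

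Several ingredients come from earlier work. The representation of the collision times as a random walk in random scenery, in the sense of \cite{ks}, is taken from \cite{blp}. The process that selects the gap is known from trap models. It is the singular diffusion of Fontes, Isopi and Newman \cite{fin} if $\beta=2$, and the quasistable process of Barreto-Souza and Fontes \cite{bf} if $\beta<2$. From \cite{fin} we also borrow the idea of coupling the media so that their large atoms converge. That large deviations are caused by one long gap, in which the particle bounces, was argued in \cite{vbb} and proved for integrable gaps in \cite{z}.

Section \ref{sec-setup} contains the definitions and the results. In Section \ref{sec-resc} we reduce Theorem \ref{thm1} to a Main Lemma on deterministic media, which is proved in Section \ref{sec-main}. Tails and moments are the subject of Section \ref{sec-tails}.

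\section{Setup}\label{sec-setup}

Let $(\zeta_k,\,k\in\Z)$ be i.i.d.\ positive random variables whose tail $\bF(x):=\P(\zeta_1>x)$ is regularly varying of index $-\alpha$, with $0<\alpha<1$. The \emph{medium} $\omega=(\omega_k,\,k\in\Z)$ is given by $\omega_0=0$ and $\omega_k-\omega_{k-1}=\zeta_k$. We call $[\omega_{k-1},\omega_k]$ \emph{gap $k$}.

Independently, let $S$ be a random walk on $\Z$ with centered i.i.d.\ increments $\xi_i$, started at $0$ unless otherwise specified. We assume that $S_n/a(n)$ converges in law to $W(1)$, where $W$ is a non-degenerate centered $\beta$-stable L\'evy process, $1<\beta\le2$, and $a(\cdot)$ is regularly varying of index $1/\beta$. As in \cite{blp}, we adopt the harmless normalizations that $\xi_1\ne0$ a.s.\ and that the support of $\xi_1$ generates $\Z$. Then $S$ is irreducible and recurrent. Put $\mu:=\E|\xi_1|$.

The \emph{collision times} are $T_m:=\sum_{i=1}^m|\omega_{S_i}-\omega_{S_{i-1}}|$. During the $i^{\rm th}$ \emph{flight}, that is, for $T_{i-1}\le t<T_i$, the particle is at
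\[
X(t):=\omega_{S_{i-1}}+\operatorname{sgn}(\xi_i)\,(t-T_{i-1}).
\]
Every flight is a succession of complete \emph{traversals} of gaps. The joint law of $\omega$ and $S$, or annealed law, is denoted $\P$.

Fix $c_0>0$ and a function $b(\cdot)$, regularly varying of index $1/\alpha$, with $x\bF(b(x))\to c_0$. For a large time $q$, choose an integer $n_q$ such that, with $a_q:=a(n_q)$ and $b_q:=b(a_q)$,
\begin{equation}\label{scales}
n_q\,b_q/a_q\sim q\qquad(q\to\infty).
\end{equation}
The quantities $n_q$, $a_q$, $b_q$ are regularly varying, with indices $\alpha\beta\kappa$, $\alpha\kappa$, $\kappa$ respectively, where
\[
\kappa:=\frac1{1+\alpha(\beta-1)}\in\Big(\frac12,1\Big).
\]
The setting of \cite{blp} is contained in the case $a(n)=\sqrt n$, $b(x)=x^{1/\alpha}$, where $a_q\sim q^{\alpha/(1+\alpha)}$ and $b_q\sim q^{1/(1+\alpha)}$.

Let $(Z(x),\,x\in\R)$ be a two-sided c\`adl\`ag subordinator, independent of $W$, with $Z(0)=0$, no drift and L\'evy measure $c_0\alpha z^{-\alpha-1}dz$. Let $L_t(x)$ be the jointly continuous local time (occupation density) of $W$, and set
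\begin{equation}\label{Delta}
\Delta(t):=\mu\int_\R L_t(x)\,dZ(x),\qquad V:=W\circ\Delta^{-1}.
\end{equation}
Finally, take variables $(U_s,\,s>0)$ which are uniform on $[0,1]$, and independent of each other and of $(W,Z)$. Define
\begin{equation}\label{limit}
\cX(s):=(1-U_s)\,Z(V(s)-)+U_s\,Z(V(s)).
\end{equation}

\begin{theorem}\label{thm1}
Let $0<s_1<\dots<s_m$. As $q\to\infty$, the conditional law of $(X(s_iq)/b_q)_{i\le m}$ given $\omega$ converges in distribution, as a random probability measure on $\R^m$, to the conditional law of $(\cX(s_i))_{i\le m}$ given $Z$. In particular, $(X(s_iq)/b_q)_{i\le m}$ converges in law under $\P$ to $(\cX(s_i))_{i\le m}$.
\end{theorem}

The uniform variables cannot be dispensed with, because of the following property of $V$, familiar from trap models \cite{fin}.

\begin{proposition}\label{prop-atom}
For every $s>0$, $V(s)$ is almost surely a jump point of $Z$.
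\end{proposition}

The limit stated in \cite[Thm.~2.1]{blp} is, in our notation, $Z(V(s))$ if $V(s)\ge0$ and $Z(V(s)-)$ if $V(s)<0$. By Proposition \ref{prop-atom}, its absolute value is a.s.\ strictly larger than $|\cX(s)|$, so the two variables have different laws. The proof in \cite{blp} uses that $Z$ is a.s.\ continuous at $W(\Delta^{-1}(s))$. Continuity does hold at $W(t)$ for deterministic $t$, but $\Delta^{-1}(s)$ depends on $Z$. The scaling exponent found in \cite{blp}, as well as Theorem 2.2 and the Main Lemma of that paper, are not affected.

To describe the tails we need more notation. Let $H_y:=\inf\{t\ge0:W(t)=y\}$. For $y\ne0$ and $i\ge1$, let $\theta_i(y)$ be the time of the $i^{\rm th}$ jump of $W$ across $y$ before $H_y$. If there are fewer than $i$ such jumps, let $\theta_i(y):=H_y$. For $z>0$ set
\begin{align*}
\Xi(y,z)&:=\sum_{i\ge1}(-1)^{i-1}\min\Big\{z,\ \big(1-\Delta(\theta_i(y))-(i-1)z\big)_+\Big\},\\
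\Upsilon(y)&:=U_1\one_{\{\Delta(H_y)<1\}}+\one_{\{\Delta(H_y)>1,\ V(1)/y>1\}}.
\end{align*}
The terms of the alternating sum are non-increasing in modulus, so $0\le\Xi\le\min\{z,1\}$. We write $u\ll v$ for $u/v\to0$.

\begin{theorem}\label{thm2}
{\rm(a)} If $f:[0,\infty)\to\R$ is bounded, Lipschitz and zero near the origin, then
\[
\lim_{q\to\infty}\frac{\E f(|X(q)|/q)}{a_q\bF(q)}=\int_\R\int_0^\infty\E f(\Xi(y,z))\,\frac{\alpha\,dz}{z^{\alpha+1}}\,dy .
\]
{\rm(b)} If $q\to\infty$ and $b_q\ll g\ll q$, then $\P(|X(q)|>g)\sim D\,a_q\bF(g)$, where
\[
D:=\int_\R\E[\Upsilon(y)^\alpha]\,dy\in(0,\infty).
\]
\end{theorem}

\begin{theorem}\label{thm3}
For $p>0$, as $q\to\infty$,
\[
\E|X(q)|^p\sim
\begin{cases}
\E|\cX(1)|^p\;b_q^{\,p}, & p<\alpha;\\[3pt]
\alpha D\,a_q\displaystyle\int_{b_q}^q x^{\alpha-1}\bF(x)\,dx, & p=\alpha;\\[10pt]
D_p\,a_q\,q^p\,\bF(q), & p>\alpha,
\end{cases}
\]
where $D_p:=\int_\R\int_0^\infty\E[\Xi(y,z)^p]\,\alpha z^{-\alpha-1}dz\,dy$. All the constants are positive and finite.
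\end{theorem}

If $\xi_1$ has finite variance and $\bF(x)\sim c_0x^{-\alpha}$, then $a_q\bF(q)\sim c_0q^{-\alpha^2/(1+\alpha)}$, and we obtain \eqref{bcv}.

The constants simplify when $\beta=2$. In that case $\theta_i(y)=H_y$ for all $i$, so $\Xi(y,z)$ is the distance from $(1-\Delta(H_y))_+$ to $2z\Z$. Let $\bar r$ be the expected length of the interval $V([0,1])$. By scaling, $\int\P(\Delta(H_y)\le u)\,dy=\bar r\,u^{\alpha\kappa}$. Therefore $D=\bar r/(1+\alpha)$ and
\[
D_p=\bar r\;\frac{\Gamma(\alpha\kappa+1)\,\Gamma(p-\alpha+1)}{\Gamma(\alpha\kappa+p-\alpha+1)}\int_0^\infty \operatorname{dist}(1,2z\Z)^p\,\frac{\alpha\,dz}{z^{\alpha+1}} .
\]

\section{Rescaled processes}\label{sec-resc}

\noindent\textbf{Convention.} From now on $q$ tends to infinity along an arbitrary sequence, and we write $n,a,b$ for $n_q,a_q,b_q$. Note that $a\ll n$ and $b\ll q$. In a fixed medium, $Q_j$ and $E_j$ denote probability and expectation when $S_0=j$. Lebesgue measure is denoted $|\cdot|$ and the supremum norm $\|\cdot\|$. Potter's bounds and Karamata's theorem \cite[\S1.5]{bgt} are used freely.
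\medskip

We recall some standard properties of $W$, valid for any starting point \cite[Chs.~I, II, V, VIII]{be}.
\begin{itemize}
\item[(W1)] For each $y$, almost surely: $H_y<\infty$; $L_t(y)>0$ if and only if $t>H_y$; $L_\infty(y)=\infty$; and $dL_t(y)$ is carried by $\{t:W(t)=y\}$. By scaling, $H_y\to0$ in probability as $y\to W(0)$.
\item[(W2)] $W$ is quasi-left-continuous. Hence it is a.s.\ continuous at the finite limit of a strictly increasing sequence of stopping times, and it a.s.\ stays at a positive distance from $y$ on every $[0,u]$ with $u<H_y$. It is also a.s.\ continuous at $H_y$, because its L\'evy measure has no atoms.
\end{itemize}

Let now $Z$ be a \emph{deterministic} function which is c\`adl\`ag, strictly increasing and of pure jump type, with $Z(0)=0$ and $Z(\pm\infty)=\pm\infty$. Then $\Delta$ in \eqref{Delta} is a.s.\ a homeomorphism of $[0,\infty)$. Indeed, it is continuous, and unbounded by (W1). It is strictly increasing because, for $t'<t$, the function $L_t-L_{t'}$ is continuous and non-negative with positive integral.

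We say that a sequence of deterministic media $\omega=\omega^{(q)}$ \emph{converges to $Z$} if $x\mapsto\omega_{\lfloor ax\rfloor}/b$ converges to $Z$ in the $J_1$ topology on every compact interval whose endpoints are continuity points of $Z$. This has the following consequences.
\begin{itemize}
\item[(M1)] If $k_q/a\to y$, all limit points of $\omega_{k_q}/b$ lie in $[Z(y-),Z(y)]$.
\item[(M2)] Every jump point $y$ of $Z$ has a \emph{matching gap}: a sequence $k_q$ such that $k_q/a\to y$, $\omega_{k_q-1}/b\to Z(y-)$ and $\omega_{k_q}/b\to Z(y)$.
\item[(M3)] Let $\pm R$ be continuity points of $Z$, and enumerate the jump points in $(-R,R)$ as $y_1,y_2,\dots$. Let $A_{R,J}$ be the union of the gaps $k$ with $|k|\le Ra$, except those matching $y_1,\dots,y_J$. Then $\lim_{J}\lim_q|A_{R,J}|/b=0$.
\end{itemize}

The following statement is the Main Lemma.

\begin{lemma}\label{main}
Suppose that $\omega$ converges to $Z$, that $x_q/a\to x$, and that $t_{i,q}/q\to s_i$, with $0<s_1<\dots<s_m$. Under $Q_{x_q}$, the vector $(X(t_{i,q})/b)_{i\le m}$ converges in law to $(\cX(s_i))_{i\le m}$, defined by \eqref{Delta}--\eqref{limit} with the given $Z$ and with $W(0)=x$.
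\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
By the functional limit theorem for i.i.d.\ sums \cite{sko}, $\omega_{\lfloor a\,\cdot\rfloor}/b$ converges in law, in the $J_1$ topology, to the subordinator $Z$. By the Skorokhod representation theorem, there are copies $\omega^{(q)}$ of the random medium which a.s.\ converge to a copy of $Z$. Lemma \ref{main} shows that their quenched laws converge a.s.\ to the conditional law of $(\cX(s_i))_{i\le m}$ given $Z$. This gives the first assertion. The second follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-atom}]
Since $dZ$ is purely atomic, (W1) shows that $d\Delta$ is carried by the times $t$ at which $W(t)$ is a jump point of $Z$. Hence, almost surely, $V(s)$ is a jump point for Lebesgue-a.e.\ $s$. By Fubini's theorem the assertion holds for a.e.\ $s$. Replacing $(W,Z)$ with $(W(c^\beta\cdot)/c,\,Z(c\,\cdot)/c^{1/\alpha})$ preserves the law and changes $V(s)$ into $V(c^{1/(\alpha\kappa)}s)/c$. So the probability in question does not depend on $s$.
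\end{proof}

\section{Proof of the Main Lemma}\label{sec-main}

We first find the approximate label of the gap occupied at a given time. We then show that this time may be replaced by an average over a short window, which determines the position inside the gap.

Given $x_q/a\to x$, we always realize the walks on one probability space, in such a way that $S_{\lfloor n\,\cdot\rfloor}/a\to W$ almost surely in the $J_1$ topology, with $W(0)=x$.

\subsection{Local times and collision times}

Let $N_m(k):=\#\{0\le i<m:S_i=k\}$ and $G_m(k):=E_0N_m(k)$. Let $\cN_m(k)$ be the number of traversals of gap $k$ during the first $m$ flights, so that
\begin{equation}\label{scenery}
T_m=\sum_{k\in\Z}\cN_m(k)\,\zeta_k .
\end{equation}
The next two lemmas are of a classical kind, cf.\ \cite{bi,mv}. We include proofs in the form that we need.

\begin{lemma}\label{green}
There is a function $\cG_t(x)$ such that, for every $t_0>0$, $\cG$ is bounded and uniformly continuous on $[0,t_0]\times\R$, and
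\[
\lim_{n\to\infty}\ \sup_{m\le nt_0,\ k\in\Z}\Big|\frac{a(n)}n\,G_m(k)-\cG_{m/n}\Big(\frac k{a(n)}\Big)\Big|=0 .
\]
In particular, $\sup_kG_m(k)\le Cm/a(m)$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of $\xi_1$ and $e^{-\psi}$ that of $W(1)-W(0)$. With $a=a(n)$, Fourier inversion gives
\[
\frac an\,G_m(k)=\frac1{2\pi}\int_{-\pi a}^{\pi a}e^{-iuk/a}\,F_{n,m}(u)\,du,\qquad F_{n,m}(u):=\frac1n\sum_{l<m}\varphi(u/a)^l .
\]
Since $n(1-\varphi(u/a))\to\psi(u)$, for each $u$ we have $F_{n,m}(u)-\int_0^{m/n}e^{-s\psi(u)}ds\to0$, uniformly in $m\le nt_0$.

The function $\operatorname{Re}(1-\varphi)$ is positive for $0<|u|\le\pi$, and regularly varying of index $\beta$ at $0$ \cite[\S2.6]{il}. Fix $\beta'\in(1,\beta)$. Potter's bounds give $n\operatorname{Re}(1-\varphi(u/a))\ge c|u|^{\beta'}$ for $1\le|u|\le\pi a$ and large $n$. Thus $|F_{n,m}(u)|\le C\min\{1,|u|^{-\beta'}\}$ on the domain of integration. The claim follows by dominated convergence, with $\cG_t(x):=(2\pi)^{-1}\int_\R e^{-iux}\int_0^te^{-s\psi(u)}ds\,du$.
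\end{proof}

\begin{lemma}\label{loctime}
If $k_q/a\to y$ then, for every $t>0$, in probability,
\[
\frac an\,N_{\lfloor nt\rfloor}(k_q)\to L_t(y),\qquad \frac an\,\cN_{\lfloor nt\rfloor}(k_q)\to\mu L_t(y).
\]
Moreover $\sup_{j,k}E_j\cN_{\lfloor nt\rfloor}(k)\le C_t\,n/a$.
\end{lemma}

\begin{proof}
Both local times have the form $\sum_{i\le nt}\chi(S_{i-1}-k_q,\xi_i)$, where $\chi$ takes the values $0$ and $1$. The function $v(l):=\E\chi(l,\xi_1)$ has total sum $c=1$ in the first case and $c=\mu$ in the second. The last assertion therefore follows from Lemma \ref{green}.

Let $h$ be a continuous probability density supported in $[-\eps,\eps]$, and set
\[
d_i:=\frac an\,\chi(S_{i-1}-k_q,\xi_i)-\frac cn\,h\Big(\frac{S_{i-1}-k_q}a\Big).
\]
For every $j$,
\[
E_j\sum_{i\le m}d_i=\sum_{l\in\Z}\Big(v(l)-\frac ca\,h\Big(\frac la\Big)\Big)\,\frac an\,G_m(k_q+l-j).
\]
The two weights in parentheses have total mass $c+o(1)$, of which only $o(1)$ lies outside $|l|\le\eps a$. Let $w$ be the modulus of continuity of $\cG$ on $[0,t]\times\R$. Lemma \ref{green} yields
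\[
\delta_q:=\sup_{j,\ m\le nt}\Big|E_j\sum_{i\le m}d_i\Big|\le2c\,w(\eps)+o(1),\qquad E_{x_q}\sum_{i\le nt}|d_i|\le C+o(1),
\]
with $C$ independent of $\eps$. Expanding the square and using the Markov property at time $i$, we get
\[
E_{x_q}\Big(\sum_{i\le nt}d_i\Big)^2\le\Big(\frac{a+c\|h\|}n+2\delta_q\Big)E_{x_q}\sum_{i\le nt}|d_i|\le C'w(\eps)+o(1).
\]
On the other hand, $n^{-1}\sum_{i\le nt}h((S_{i-1}-k_q)/a)$ converges a.s.\ to
\[
\int_0^th(W(s)-y)\,ds=\int_\R h(u-y)L_t(u)\,du,
\]
which tends to $L_t(y)$ as $\eps\to0$.
\end{proof}

Let $\nu(t):=\min\{i:T_i>t\}$ be the index of the flight in progress at time $t$.

\begin{lemma}\label{clock}
Let $\omega$ converge to $Z$. Then $T_{\lfloor n\,\cdot\rfloor}/q\to\Delta$ locally uniformly, in probability. If $t_q\le t_q'$ and both $t_q/q$ and $t_q'/q$ tend to $s>0$, then, in probability,
\begin{equation}\label{loc}
\frac{T_{\nu(t_q)}}q\to s,\qquad\max_{\nu(t_q)-1\le i\le\nu(t_q')}\Big|\frac{S_i}a-V(s)\Big|\to0 .
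\end{equation}
\end{lemma}

\begin{proof}
By \eqref{scales} and \eqref{scenery},
\[
\frac{T_{\lfloor nt\rfloor}}q=(1+o(1))\sum_k\frac an\,\cN_{\lfloor nt\rfloor}(k)\,\frac{\zeta_k}b .
\]
For large $R$, with probability close to one, only the gaps with $|k|\le Ra$ contribute. By Lemma \ref{loctime}, the contribution of the gaps matching $y_1,\dots,y_J$ tends to $\mu\sum_{j\le J}L_t(y_j)\,dZ(\{y_j\})$, and that of the gaps in $A_{R,J}$ has mean at most $C_t|A_{R,J}|/b$. Letting $J\to\infty$ and then $R\to\infty$, we obtain convergence for each $t$. It is locally uniform because the functions are monotone and the limit is continuous.

It follows that $\nu(t_q)/n$ and $\nu(t'_q)/n$ tend to $\Delta^{-1}(s)$, and that $T_{\nu(t_q)}/q\to s$. The stopping times $\Delta^{-1}(s')$ increase strictly to $\Delta^{-1}(s)$ as $s'\uparrow s$. By (W2), $W$ is a.s.\ continuous at $\Delta^{-1}(s)$, and the $J_1$ convergence of the walks gives \eqref{loc}.
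\end{proof}

\subsection{Averaging in time}

Let $p_+:=\P(\xi_1>0)$ and
\[
\rho_k:=\min\{i\ge0:S_i=k-1,\ \xi_{i+1}>0\}.
\]
The next bound says that, after time $T_{\rho_k}$, the particle cannot concentrate on a set much smaller than gap $k$.

\begin{lemma}\label{occup}
In any medium, for all $j,k\in\Z$, $t\ge0$, $\ell>0$ and all Borel sets $A\subset\R$,
\[
E_j\Big[\one_{\{T_{\rho_k}\le t\}}\int_t^{t+\ell}\one_A(X(u))\,du\Big]\le\frac\mu{p_+}\Big(1+\frac\ell{\zeta_k}\Big)|A| .
\]
\end{lemma}

\begin{proof}
Extend $(\xi_i)$ to a two-sided i.i.d.\ sequence, and extend $S_i$ and $T_i$ accordingly, keeping $T_0=0$. The $\sigma$-finite measure $M:=\sum_jQ_j$ is invariant under the shift $(S_i)\mapsto(S_{i+1})$. Fix $u\ge0$. We split the next integral according to the interval $[T_i,T_{i+1})$ containing $v$, and shift the corresponding term by $i$:
\begin{align*}
\int\! dM\int_u^{u+T_1}\!\one_A(X(v))\,dv
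&=\sum_{i\ge0}\int\! dM\int_0^{T_1}\one_A(X(v))\,\one_{\{T_{-i}\le v-u<T_{1-i}\}}\,dv\\
&\le\int\! dM\int_0^{T_1}\one_A(X(v))\,dv=\mu|A| .
\end{align*}
The last equality holds because the paths whose first flight traverses a given gap have $M$-measure $\mu$.

Under $Q_{k-1}(\,\cdot\,|\,\xi_1>0)$, which is at most $M/p_+$, we have $T_1\ge\zeta_k$. Under this law, therefore, the mean time spent in $A$ during $[u,u+\zeta_k]$ is at most $\mu|A|/p_+$, for every $u\ge0$. This is also the law of the walk after $\rho_k$, given $\rho_k$ and the path up to $\rho_k$. It remains to cover $[t,t+\ell]$ with $\lceil\ell/\zeta_k\rceil$ intervals of length $\zeta_k$.
\end{proof}

The following lemma is the heart of the argument. For the Main Lemma we only need $\omega'=\omega$ and $g=b$. The general form is used in Section \ref{sec-tails}.

\begin{lemma}\label{smooth}
Let $\omega$ converge to $Z$, $x_q/a\to x$ and $t_q/q\to s>0$. Fix $\eta>0$, and let $\omega'$ be a sequence of media in which gap $k$ has the same length as in $\omega$ whenever $|k/a-x|\le\eta$. Let $X$ be the motion in $\omega'$. Assume that either $g=b$ or $b\ll g\ll q$. Fix $K\ge1$ and denote by $\langle\,\cdot\,\rangle$ the time average over $[t_q,t_q+Kg]$.
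\begin{itemize}
\item[(i)] For every $\eps>0$ there is $\delta>0$ such that, for any Borel sets $A_q$ with $\limsup_q|A_q|/b\le\delta$, we have $\limsup_qE_{x_q}\langle\one_{A_q}(X)\rangle\le2\eps$.
\item[(ii)] For every bounded Lipschitz function $f$,
\[
E_{x_q}f(X(t_q)/g)-E_{x_q}\langle f(X/g)\rangle\to0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In this proof collision times refer to $\omega'$. Fix $\eps\in(0,\eta/2)$.

\emph{Step 1: a macroscopic gap is reached early.} Choose $u>0$ so small that, with probability greater than $1-\eps/2$, we have $\Delta(2u)<s/2$ and $\sup_{t\le3u}|W(t)-x|<\eta/2$. The jump points of $Z$ are dense, and those of size at least $\eps$ are locally finite. By (W1) we can therefore choose a jump point $y$, with $|y-x|<\eps$ and size $z<\eps$, such that $H_y<u$ with probability greater than $1-\eps/2$. Let $k_q$ be its matching gap and $j_q:=k_q-1$.

Consider the intersection of these events, and discard sets of vanishing probability. By Lemma \ref{loctime}, $S$ hits $j_q$ before step $un$. The number of further steps until $\rho_{k_q}$ is finite and its law does not depend on $q$, so $\rho_{k_q}\le2un$. Up to step $2un$ the collision times in $\omega$ and $\omega'$ coincide. Hence, by Lemma \ref{clock},
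\begin{equation}\label{early}
\liminf_qQ_{x_q}\big(T_{\rho_{k_q}}\le t_q/2\big)\ge1-\eps .
\end{equation}
Lemma \ref{occup} now gives $\limsup_qE_{x_q}\langle\one_{A_q}(X)\rangle\le\eps+(\mu/p_+)(1+1/z)\delta$, which proves (i).

\emph{Step 2: return times.} Start the walk at $j_q$ and let $\sigma$ be the step of its $\lceil g/b\rceil^{\rm th}$ return to $j_q$. We claim that $T_\sigma/g$ converges in law to a probability measure $\lambda$ whose support contains a point $d\in(0,c_*z]$, where $c_*$ depends only on the law of $\xi_1$.

Let $\cN$ be the number of traversals of gap $k_q$ during one excursion from $j_q$. Its law does not depend on $q$, and it is positive with probability at least $p_+$.

Suppose that $g=b$. An excursion has finitely many steps, and $\zeta_{k_q+l}/b\to0$ for each fixed $l\ne0$, by (M1) and (M2). Hence $T_\sigma/b\to z\cN$ in law, and the claim holds.

Suppose that $b\ll g\ll q$. The counting measure is, up to a factor, the only invariant measure of the recurrent chain $S$. So an excursion visits each site once on average, and traverses each gap $\mu$ times on average. By the law of large numbers, the time spent in gap $k_q$ before $T_\sigma$, divided by $g$, tends to $\mu z$ in probability. For $r<\eta/2$, the mean time spent in the other gaps with $|k/a-y|\le r$, divided by $g$, has upper limit at most $\mu\,dZ([y-r,y+r]\setminus\{y\})$. This vanishes as $r\to0$. Finally $g/b\ll n/a$, so Lemma \ref{loctime} and (W1), with $W(0)=y$, give $\sigma/n\to0$ in probability. Consequently, with probability tending to one, no gap with $|k/a-y|>r$ is visited before $T_\sigma$. Thus $\lambda$ is the point mass at $\mu z$, and the claim holds again.

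\emph{Step 3: insensitivity to time shifts.} We may assume that $f$ is $1$-Lipschitz. Set $\phi_q(t):=E_{j_q}f(X(t)/g)$ and take any sequence $t'_q\ge t_q/2$. Since $X$ has unit speed, the functions $h\mapsto\phi_q(t_q'+hg)$ are $1$-Lipschitz. They are uniformly bounded and their domains exhaust $\R$, so every subsequence has a further subsequence converging locally uniformly to some $\phi$. By the strong Markov property,
\[
\big|\phi_q(t)-E_{j_q}[\phi_q(t-T_\sigma);\,T_\sigma\le t]\big|\le\|f\|\,Q_{j_q}(T_\sigma>t).
\]
In the limit, $\phi(h)=\int\phi(h-v)\,\lambda(dv)$ for all $h\in\R$. The Choquet--Deny theorem \cite{cd} states that a bounded continuous solution of this equation has every point of the support of $\lambda$ as a period. So $\phi$ is $d$-periodic and $1$-Lipschitz, and its oscillation is at most $d\le c_*\eps$. As $t'_q$ was arbitrary,
\[
\limsup_q\ \sup_{t\ge t_q/2,\ 0\le h\le K}|\phi_q(t+hg)-\phi_q(t)|\le c_*\eps .
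\]
By \eqref{early} and the strong Markov property at the hitting time of $j_q$,
\[
\limsup_q\sup_{0\le h\le K}\big|E_{x_q}f(X(t_q+hg)/g)-E_{x_q}f(X(t_q)/g)\big|\le(c_*+2\|f\|)\,\eps .
\]
Letting $\eps\to0$ and averaging over $h$ proves (ii).
\end{proof}

\subsection{Finite-dimensional distributions}

For a bounded Lipschitz function $f$, put
\[
\hat f(y):=\int_0^1f\big((1-u)Z(y-)+uZ(y)\big)\,du .
\]
We write $\mathbf E_x$ for the expectation with $Z$ fixed and $W(0)=x$. To prove Lemma \ref{main} it suffices to show that, for bounded Lipschitz $f_1,\dots,f_m$,
\begin{equation}\label{goal}
E_{x_q}\prod_{i=1}^mf_i(X(t_{i,q})/b)\to\mathbf E_x\prod_{i=1}^m\hat f_i(V(s_i)).
\end{equation}

\begin{proof}[Proof of \eqref{goal} for $m=1$]
We drop the index $i$. Let $\langle\,\cdot\,\rangle$ be the average over $I:=[t_q,t_q+Kb]$. By Lemma \ref{smooth}(ii), we may replace $f(X(t_q)/b)$ with $\langle f(X/b)\rangle$. Let $\hat f_q(t)$ be the mean value of $f(\cdot/b)$ over the gap being traversed at time $t$.

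The integral of $f(X/b)-\hat f_q$ over a complete traversal is zero, and at most two traversals are cut by the endpoints of $I$. By \eqref{loc} and (M1), with probability tending to one, all gaps visited during $I$ are shorter than $b\Lambda$, where $\Lambda:=1+dZ(\{V(s)\})$. Therefore
\begin{equation}\label{ends}
\limsup_qE_{x_q}\big|\langle f(X/b)-\hat f_q\rangle\big|\le\|f\|\,\mathbf E_x\min\{2,\,4\Lambda/K\}.
\end{equation}

Next we show that, for fixed $K$,
\begin{equation}\label{which}
E_{x_q}\big\langle|\hat f_q-\hat f(V(s))|\big\rangle\to0 .
\end{equation}
Given $\eps>0$, take $\delta$ from Lemma \ref{smooth}(i). Choose $R$ as in (M3) so that $|V(s)|<R$ with probability greater than $1-\eps$, and then $J$ so that $\lim_q|A_{R,J}|/b\le\delta$. By \eqref{loc} and Lemma \ref{smooth}(i), the mean fraction of $I$ spent outside the gaps matching $y_1,\dots,y_J$ is at most $3\eps+o(1)$. By \eqref{loc} again, the probability that the gap matching $y_j$ is visited during $I$ while $V(s)\ne y_j$ tends to zero. On that gap, $\hat f_q$ equals a constant which tends to $\hat f(y_j)$, by (M2). So the upper limit in \eqref{which} is at most $6\eps\|f\|$, and \eqref{which} follows.

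We conclude by combining \eqref{ends} and \eqref{which} and letting $K\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $m\ge2$]
We use induction on $m$. Let $Z^{-1}$ be the continuous function which equals $y$ on $[Z(y-),Z(y)]$, and let $\nu:=\nu(t_{1,q})$. By \eqref{loc} and (M1), $Z^{-1}(X(t_{1,q})/b)-S_\nu/a\to0$ in probability. Since $Z^{-1}(\cX(s_1))=V(s_1)$, the case $m=1$ gives
\[
\big(X(t_{1,q})/b,\ S_\nu/a,\ T_\nu/q\big)\to\big(\cX(s_1),\,V(s_1),\,s_1\big)\quad\text{in law}.
\]
Set $\Psi_q(j,t):=E_j\prod_{i\ge2}f_i\big(X((t_{i,q}-t)_+)/b\big)$. By the strong Markov property at $\nu$, the left-hand side of \eqref{goal} equals
\[
E_{x_q}\big[f_1(X(t_{1,q})/b)\,\Psi_q(S_\nu,T_\nu)\big]+o(1).
\]
By the induction hypothesis, whenever $j_q/a\to y$ and $t_q/q\to s_1$,
\[
\Psi_q(j_q,t_q)\to\Psi(y):=\mathbf E_y\prod_{i\ge2}\hat f_i(V(s_i-s_1)).
\]
The extended continuous mapping theorem \cite[Thm.~4.27]{ka} then gives the limit $\mathbf E_x[\hat f_1(V(s_1))\Psi(V(s_1))]$. By the strong Markov property of $W$ at $\Delta^{-1}(s_1)$, this is the right-hand side of \eqref{goal}. The Main Lemma is proved.
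\end{proof}

\section{Tails and moments}\label{sec-tails}

\subsection{A uniform bound}

We return to the random medium. Let $e_k$ be the time at which gap $k$ is \emph{entered}, that is, at which its first traversal begins. It is a function of $S$ and $(\zeta_j)_{j\ne k}$, hence independent of $\zeta_k$.

\begin{lemma}\label{entry}
There exist $C>0$ and $\gamma>1$ such that, for all large $q$, all $k\in\Z$ and all $x>0$,
\begin{align}
\P(e_k\le q)&\le C(1+|k|/a)^{-\gamma},\label{entry1}\\
\P(|X(q)|>x)&\le Ca\bF(x).\label{entry2}
\end{align}
\end{lemma}

\begin{proof}
We first show that, for every $r$, uniformly in large $q$ and in the integer $M\ge1$,
\begin{equation}\label{slow}
\P(T_{Mn}\le q)\le C_rM^{-r}.
\end{equation}
Put $m:=Mn$. Let $N'(k)$ be the number of flights, among the first $m$, which begin with a traversal of gap $k$. Then
\[
\sum_kN'(k)=m,\qquad T_m\ge\sum_kN'(k)\zeta_k,\qquad N'(k)\le N_m(k-1)+N_m(k).
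\]
For an integer $l\ge1$, the Markov property gives $\E N_m(k)^{l+1}\le(l+1)!\,G_m(k)G_m(0)^l$. By Lemma \ref{green}, $\E\sum_kN'(k)^{l+1}\le C_l\,m\,(m/a(m))^l$. With $\Lambda:=M^{1/6}m/a(m)$, Markov's inequality yields
\[
\P\Big(\sum_kN'(k)\one_{\{N'(k)>\Lambda\}}>m/2\Big)\le2C_lM^{-l/6}.
\]
The function $\Phi(u):=-\log\E e^{-u\zeta_1}$ is increasing and concave, with $\Phi(0)=0$. Outside the event above we thus have
\[
\sum_k\Phi(N'(k)/q)\ge\frac m{2\Lambda}\,\Phi(\Lambda/q).
\]
Potter's bounds give $cM^{1/3}a\le a(m)\le CMa$. So $m/\Lambda\ge cM^{1/6}a$ and, by \eqref{scales}, $\Lambda/q\ge c/b$. Also $\Phi(c/b)\ge(1-e^{-c})\bF(b)\ge c'/a$. Hence, outside the same event,
\[
\P(T_m\le q\,|\,S)\le e\,\E[e^{-T_m/q}\,|\,S]\le\exp(1-c''M^{1/6}).
\]
As $l$ is arbitrary, \eqref{slow} follows.

Fix $\beta'\in(1,\beta)$. The moments $\E|S_m/a(m)|^{\beta'}$ are bounded in $m$ \cite[Lem.~5.2.2]{il}. If $e_k\le q<T_m$, then $\max_{i\le m}|S_i|\ge|k|$. By Doob's inequality, for $|k|\ge a$,
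\[
\P(e_k\le q)\le C_rM^{-r}+C(Ma/|k|)^{\beta'}.
\]
Choose $\delta>0$ with $\gamma:=\beta'(1-\delta)>1$. Taking $M=\lceil(|k|/a)^\delta\rceil$ and $r\ge\gamma/\delta$ proves \eqref{entry1}.

In particular $\sum_k\P(e_k\le q)\le Ca$. Since
\begin{equation}\label{sumgaps}
|X(q)|\le\sum_k\zeta_k\one_{\{e_k\le q\}},
\end{equation}
the event $|X(q)|>x$ implies $\sum_k\min\{\zeta_k,x\}\one_{\{e_k\le q\}}\ge x$. By the independence of $e_k$ and $\zeta_k$, its probability is at most $Ca\,\E[\min\{\zeta_1,x\}]/x$. Karamata's theorem gives \eqref{entry2}.
\end{proof}

\subsection{One long gap}

We treat the two parts of Theorem \ref{thm2} together. In case (a) let $g=q$ and $\Theta(y,z):=\Xi(y,z)$. In case (b) let $b\ll g\ll q$ and $\Theta(y,z):=z\Upsilon(y)$.

\begin{lemma}\label{plant}
Let $k_q/a\to y\ne0$ and $z_q\to z>0$. Let $X^*$ be the motion in the medium obtained from the random one by replacing $\zeta_{k_q}$ with $z_qg$. Then $|X^*(q)|/g$ converges in law to $\Theta(y,z)$.
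\end{lemma}

\begin{proof}
We use independent Skorokhod representations for the original medium and for the walk. Almost surely $y$ is not a jump point of $Z$. Hence $\zeta_{k_q}/b\to0$, and $V(1)\ne y$ by Proposition \ref{prop-atom}. In particular $\Delta(H_y)\ne1$ a.s. We fix a typical realization of the sequence of media and prove the convergence conditionally on it. All limits below are in probability.

Call gap $k_q$ the \emph{planted} gap, and let $T^\circ_m:=T_m-\cN_m(k_q)\zeta_{k_q}$. By Lemmas \ref{loctime} and \ref{clock}, $T^\circ_{\lfloor n\,\cdot\rfloor}/q\to\Delta$ locally uniformly. The collision times of $X^*$ are
\[
T^*_m=T^\circ_m+\cN_m(k_q)\,z_qg\ge T^\circ_m .
\]
So the number of flights of $X^*$ up to time $2q$, divided by $n$, is tight. The total length of the other gaps entered by that time, divided by $b$, is then tight too. Let $\Pi(t)$ be the length of the part of the planted gap lying between $0$ and $X^*(t)$. Since $b\ll g$,
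\begin{equation}\label{proj}
\sup_{t\le2q}\big||X^*(t)|-\Pi(t)\big|/g\to0 .
\end{equation}
If $w_i$ is the time spent outside the planted gap before its $i^{\rm th}$ traversal, then
\begin{equation}\label{Pi}
\Pi(t)=\sum_{i\ge1}(-1)^{i-1}\min\big\{z_qg,\ (t-w_i-(i-1)z_qg)_+\big\}.
\end{equation}

Let $\tau_i$ be the index of the flight containing that traversal. On $[0,u]$ with $u<H_y$, $W$ stays away from $y$, by (W2). By $J_1$ convergence, the traversals of the planted gap on such an interval eventually correspond one-to-one to the finitely many jumps of $W$ across $y$. For $u>H_y$, Lemma \ref{loctime} and (W1) show that $\cN_{\lfloor nu\rfloor}(k_q)$ is of order $n/a\to\infty$. It follows that $\tau_i/n\to\theta_i(y)$ for every $i$. As $T^\circ_{\tau_i-1}\le w_i\le T^\circ_{\tau_i}$, we get
\begin{equation}\label{wi}
w_i/q\to\Delta(\theta_i(y)).
\end{equation}
In case (a), the sum \eqref{Pi} at $t=q$ has a bounded number of non-zero terms, and the lemma follows from \eqref{proj}--\eqref{wi}.

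In case (b), let $f$ be bounded and Lipschitz, and let $\langle\,\cdot\,\rangle$ be the average over $I:=[q,q+Kg]$. Lemma \ref{smooth} applies to the modified medium, with $x=0$ and $\eta=|y|/2$. By its part (ii) and \eqref{proj}, we may replace $f(|X^*(q)|/g)$ with $\langle f(\Pi/g)\rangle$ in the expectation. There are two events to consider.

On $\{\Delta(H_y)>1\}$, only finitely many $i$ satisfy $\Delta(\theta_i(y))<1$. None satisfies $\Delta(\theta_i(y))=1$, because $W$ is continuous at $\Delta^{-1}(1)$. The number of indices with $\Delta(\theta_i(y))<1$ is odd exactly when $V(1)/y>1$. Since $g\ll q$ and $w_i$ is non-decreasing in $i$, \eqref{Pi} and \eqref{wi} give $\Pi/g\to z\Upsilon(y)$ uniformly on $I$.

On $\{\Delta(H_y)<1\}$, we have $T^*_{\lfloor nu\rfloor}/q\to\Delta(u)<1$ for $u<H_y$. For $u>H_y$ the same ratio diverges, because $(n/a)g/q\sim g/b\to\infty$. So the indices of all flights meeting $I$, divided by $n$, tend to $H_y$. Since $W$ is continuous at $H_y$, the labels of all gaps visited during $I$, divided by $a$, tend to $y$. Let $A_q$ be the union of the gaps with $|k/a-y|\le r$, except the planted one. Then $\limsup_q|A_q|/b\le dZ([y-r,y+r])$, which vanishes as $r\to0$. By Lemma \ref{smooth}(i), on the present event the fraction of $I$ spent outside the planted gap tends to zero. A complete traversal of that gap gives $f(\Pi/g)$ the mean value $\int_0^1f(z_qu)\,du$, and at most two traversals are incomplete. Hence
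\[
\Big|\langle f(\Pi/g)\rangle-\int_0^1f(zu)\,du\Big|\le\frac{4z\|f\|}K+o(1).
\]
Taking expectations and letting $K\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $f$ be bounded, Lipschitz and zero on $[0,\delta]$. We prove that, in both cases,
\begin{equation}\label{vague}
\frac{\E f(|X(q)|/g)}{a\bF(g)}\to\int_\R\int_0^\infty\E f(\Theta(y,z))\,\frac{\alpha\,dz}{z^{\alpha+1}}\,dy .
\end{equation}
Fix $\eps\in(0,\delta)$ and call a gap \emph{long} if its length exceeds $\eps g$. Let $B_k$ be the event that $e_k\le q$ and no long gap is entered before gap $k$. It is independent of $\zeta_k$. The events $B_k\cap\{\zeta_k>\eps g\}$ are disjoint, and outside their union no long gap is entered by time $q$. By \eqref{sumgaps}, \eqref{entry1} and Karamata's theorem, the probability that no long gap is entered and $|X(q)|>\delta g$ is at most
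\[
\frac{Ca}{\delta g}\,\E[\zeta_1;\,\zeta_1\le\eps g]\le(C'+o(1))\,\frac{\eps^{1-\alpha}}\delta\,a\bF(g).
\]
Up to an error whose upper limit is $O(\eps^{1-\alpha})$, the left-hand side of \eqref{vague} is therefore
\begin{equation}\label{riemann}
\frac{\bF(\eps g)}{\bF(g)}\int_\R\E\big[f(|X(q)|/g)\,\one_{B_k}\,\big|\,\zeta_k>\eps g\big]\,dy,\qquad k=\lceil ay\rceil .
\end{equation}
The prefactor tends to $\eps^{-\alpha}$. By \eqref{entry1}, the integrand is dominated by $C(1+|y|)^{-\gamma}$.

Fix $y\ne0$. If $B_k$ fails and $f(|X(q)|/g)\ne0$, one of two events occurs. Either $e_k>q$ and $|X(q)|>\delta g$, or $e_k\le q$ and a long gap is entered before gap $k$. Both events are independent of $\zeta_k$. By Lemma \ref{entry}, both have probability at most $Ca\bF(\eps g)$, which tends to zero since $g\gg b$. So we may drop $\one_{B_k}$ when computing the limit of the integrand.

Given $\zeta_k>\eps g$, the variable $\zeta_k/g$ converges in law to the density $\eps^\alpha\alpha z^{-\alpha-1}$ on $(\eps,\infty)$. By Lemma \ref{plant} and the extended continuous mapping theorem, the integrand in \eqref{riemann} tends to $\eps^\alpha\int_\eps^\infty\E f(\Theta(y,z))\,\alpha z^{-\alpha-1}dz$. As $\Theta(y,z)\le z$, the range $z\le\eps$ may be added without changing this integral. Dominated convergence, followed by $\eps\to0$, proves \eqref{vague} with a finite limit. This is part (a).

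In case (b), the substitution $v=z\Upsilon(y)$ shows that the limit in \eqref{vague} equals $D\int_0^\infty f(v)\,\alpha v^{-\alpha-1}dv$. In particular $D<\infty$. Also $D>0$, because $\P(\Delta(H_y)<1)\to1$ as $y\to0$. Approximating $\one_{(1,\infty)}$ from above and below by Lipschitz functions gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $p<\alpha'<\alpha$. By \eqref{entry2} and Potter's bounds, $\P(|X(q)|>xb)\le Cx^{-\alpha'}$ for $x\ge1$ and large $q$. So $|X(q)/b|^p$ is uniformly integrable, and Theorem \ref{thm1} gives the first case. The constant is positive because $\cX(1)\ne0$ a.s.

Let $p>\alpha$. Since $|X(q)|\le q$, we can write
\[
|X(q)/q|^p=f_\delta(|X(q)|/q)+\min\{|X(q)|/q,\,\delta\}^p,\qquad f_\delta(x):=(\min\{x,1\}^p-\delta^p)_+ .
\]
Theorem \ref{thm2}(a) applies to $f_\delta$. By \eqref{entry2} and Karamata's theorem, the second term has mean at most
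\[
Ca\int_0^\delta px^{p-1}\bF(xq)\,dx\le(C'+o(1))\,\delta^{p-\alpha}\,a\bF(q).
\]
The choice $\delta=1$ shows that $\E|X(q)/q|^p=O(a\bF(q))$. Letting $\delta\to0$ and using monotone convergence gives the third case, with $D_p<\infty$. Moreover $D_p>0$, because $\Xi(y,z)>0$ when $z>1$ and $\Delta(H_y)<1$.

Finally let $p=\alpha$, so that
\[
\E|X(q)|^\alpha=\alpha\int_0^qx^{\alpha-1}\,\P(|X(q)|>x)\,dx .
\]
The function $\ell(x):=x^\alpha\bF(x)$ is slowly varying and $q/b\to\infty$. Hence $J_q:=\int_b^q\ell(x)\,dx/x$ satisfies $J_q\gg\ell(b)+\ell(q)$. Theorem \ref{thm2}(b) holds along every sequence. So, given $\eps>0$, there is $M$ such that, for large $q$,
\[
\Big|\frac{\P(|X(q)|>x)}{a\bF(x)}-D\Big|\le\eps\qquad\text{whenever }Mb\le x\le q/M .
\]
The range $x\le Mb$ contributes $O(b^\alpha)=O(a\ell(b))$ to the moment. By \eqref{entry2}, the range $q/M\le x\le q$ contributes $O(a\ell(q))$. Both are $o(aJ_q)$, and the corresponding parts of $J_q$ are $o(J_q)$. Therefore $\E|X(q)|^\alpha\sim\alpha D\,aJ_q$.
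\end{proof}

\end{document}
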